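\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed}

\begin{document}

{\huge
\begin{center}
An enhanced rate of QCD-instanton induced\\
events in deep inelastic scattering at HERA
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
}

{\small The cross section used in the instanton searches at HERA keeps only
the pole term of the photon-quark vertex. Here the complete vertex is applied
to final states with three flavors and many gluons. The result is the standard
cross section times an elementary weight, which is of order $1/\alpha_s^2$
when the photon and the exchanged quark have equal virtualities. The remaining
non-planar graphs are bounded and their leading effect is calculated. The
predicted rate rises by an estimated factor of 5 to 10, and the current jet
acquires a large azimuthal asymmetry. At unchanged selection efficiency, the
H1 data constrain the instanton subprocess about eight times more tightly
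than published.}

\section{Introduction}

Instantons\cite{bpst} describe tunneling between gauge field vacua of
different winding number. In QCD each transition creates a quark and an
antiquark of every light flavor and changes the axial charge by $\pm2n_f$
\cite{thooft}. The tunneling probability is exponentially small, but the
emission of $O(1/\alpha_s)$ gluons removes part of the
suppression\cite{re}. Deep-inelastic scattering (DIS) should therefore contain
events with a current jet and a dense band of hadrons.

The first dedicated search, by H1, was reported by Buschhorn\cite{busch}
together with a predicted cross section of $30\pm10$ pb. It found 549 events,
where two DIS models gave 363 and 435, and was inconclusive because the models
disagreed. Upper limits from H1 and ZEUS followed\cite{early}. The strongest
one comes from H1 data at high $Q^2$: 2 pb, in a region where $10\pm3$ pb is
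predicted\cite{h1}. An excess in a recent ATLAS search\cite{atlas} has renewed
the interest in such constraints.

All HERA searches relate the electron proton cross section to the instanton
subprocess through one flux factor. This factor was derived for a photon
virtuality $Q$ much larger than the virtuality $Q'$ of the quark entering the
instanton. The cuts, however, select $Q\simeq Q'$. It is shown below that the
flux factor misses the leading term in $\alpha_s$ there, and a formula valid
for all $Q'\le Q$ is derived. The work is analytic; no events have been
simulated.

\section{Instantons in deep-inelastic scattering}

The instanton contribution to the structure functions was first estimated by
Balitsky and Braun\cite{bb}. Moch, Ringwald and Schrempp\cite{mrs} obtained
the gauge invariant amplitude for one flavor and no final gluons. Ringwald and
Schrempp\cite{rs} then calculated the rate for three flavors with gluons,
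which is implemented in the generator QCDINS\cite{qcdins}.

Let $l,l'$ be the lepton momenta, $q=l-l'$ the photon, $p$ the incoming gluon
and $k$ the current quark. The quark $q'=q-k$ enters the instanton, and the
band has momentum $P=p+q'$ and mass $W$. Besides the usual $s$, $x_B$ and
$y=1-\bar y$, the variables are
\[
Q^2=-q^2,\quad Q'^2=-q'^2,\quad x=\frac{Q^2}{2p\cdot q},\quad
x'=\frac{Q'^2}{2p\cdot q'},
\]
\[
a=\frac{Q'^2}{Q^2},\quad t=\frac{x}{x'},\quad z_+=1-at,\quad z_-=a(1-t),\quad
\epsilon=\frac{2\bar y}{1+\bar y^2}.
\]
In the hadronic CMS the current quark has $k_T^2=z_+z_-Q^2$ and azimuth $\phi$
relative to the scattered lepton. One has $W^2=Q'^2(1/x'-1)$ and
\begin{equation}\label{kin}
2q\cdot k=Q^2(a-1),\quad 2q\cdot P=Q^2\Big(\frac1x-1-a\Big),\quad
2k\cdot P=Q^2\Big(\frac{z_+}{x}+a-1\Big).
\end{equation}

The standard cross section\cite{rs,qcdins} is flat in $\phi$ and reads
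\begin{equation}\label{std}
d\sigma_0=\frac{2\pi\alpha^2}{s}\sum_{q,\bar q}e_q^2\,dQ'^2\,
\frac{dx'}{x'^2}\frac{dx}{x}\frac{dx_B}{x_B}\,dy\,\frac{1+\bar y^2}{y^2}\,
f_g\Big(\frac{x_B}{x}\Big)\,\Phi\,\sigma^I_{q'g},
\end{equation}
with the gluon density $f_g$ and the quark flux
$\Phi=\frac{3t}{16\pi^3}(1+1/x-1/x'-a)$. The subprocess cross section
$\sigma^I_{q'g}$ is an integral over the sizes $\rho,\bar\rho$, the separation
$R$ and the relative color orientation of an instanton-anti-instanton pair.
It contains the form factors $f(\rho Q')f(\bar\rho Q')$, where $f(z)=zK_1(z)$.
The final gluons are resummed by the valley action, and the integral is
evaluated at its saddle point. Lattice results\cite{rslat} restrict its use to
$x'\ge0.35$ and $Q'^2\ge113$ GeV$^2$. The ``standard cuts'', which give 30 pb,
add $Q^2\ge113$ GeV$^2$, $x_B\ge10^{-3}$ and $0.1\le y\le0.9$.

The $Q^2$ cut was meant to make the terms omitted from (\ref{std})
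negligible\cite{zoom}. These terms were evaluated for the one-flavor process
in \cite{mrs} and by Schrempp and Utermann\cite{su}, but were left out once
gluons are emitted. In the next two sections it is shown that for $Q'\le Q$
the correct result is
\begin{equation}\label{main}
\boxed{\;d\sigma=K\,d\sigma_0,\qquad
K=\left(\frac{1-a^m}{1-a}\right)^{2}\frac{y^2}{1+\bar y^2}\,
\frac{(2k\cdot l)^2+(2k\cdot l')^2}{Q^4}\;}
\end{equation}
Here $m=n+8$ for $n$ final gluons. The derivation is at leading semiclassical
order. In the semiclassical regime of large $n\sim1/\alpha_s$, the relative
error of (\ref{main}) is $O(1/m)$ uniformly up to $a=1$, and it is
exponentially small at fixed $a<1$. For $a\to0$ one finds $K\to1$, so that
(\ref{std}) is recovered in the limit for which it was derived.

\section{The photon vertex}

The starting point is Eqs.~(44)--(46), (49), (50) and (55) of \cite{mrs}.
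An outgoing quark with Weyl spinor $\lambda$ contributes the zero mode residue
$\propto\rho^{3/2}U\lambda$, where the $3\times2$ matrix $U$ gives the color
orientation. An antiquark contributes the same in the conjugate
representation. A gluon contributes $\rho^2$ times the product of these two
color structures with a common spinor. If the lepton current $j$ is absorbed
on fermion line $i$, of charge $e_i$, its spinor is replaced by $e_i\chi_i$,
where
\begin{equation}\label{vertex}
\chi_i=\slashed V_i\,\slashed j\,\lambda_i,\qquad
V_i=\frac{q-k_i}{Q_i^2}\,f(\rho Q_i)
+k_i\,\frac{f(\rho Q_i)-f(\rho Q)}{Q_i^2-Q^2},
\end{equation}
and $Q_i^2=-(q-k_i)^2$. The first term is the quark pole. The second ensures
gauge invariance: $j\to q$ gives $\chi_i=-f(\rho Q)\lambda_i$, and the charges
add up to zero.

The instanton density behaves as $\rho^{4}$ for three flavors. Six zero modes
and $n+1$ gluons supply $\rho^{11+2n}$. The size integral therefore replaces
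$f(\rho Q)$, up to a common constant, by
\[
F(Q)=Q^{-2m},\qquad m=n+8,
\]
and likewise for $Q_i$. This replacement is understood from here on. The
amplitude is
\begin{equation}\label{amp}
{\cal A}=\sum_{i=1}^6e_i\,{\cal M}(\lambda_1,\dots,\chi_i,\dots,\lambda_6),
\end{equation}
where ${\cal M}$ is the $U$-average of the product of residues. It is linear
in each fermion spinor and depends on the momenta only through the spinors.
Anti-instantons follow by parity.

Let fermion 1 be the current quark, $k_1=k$. Its vertex can be rearranged
exactly as
\begin{equation}\label{split}
V_1=B\,\kappa+\frac{F(Q)}{Q'^2}\,q',\qquad
B=-\frac{F(Q')}{Q^2}\,\frac{1-a^m}{1-a},\qquad
\kappa=\frac{Q^2k+2(q\cdot k)\,q}{Q'^2}.
\end{equation}
Since $Q'^2\slashed\kappa=\slashed q\slashed k\slashed q
=\slashed q'\slashed k\slashed q'$, the vector $\kappa$ is lightlike. From
$q\cdot l'=-q\cdot l=Q^2/2$ and (\ref{kin}),
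\begin{equation}\label{kappa}
\kappa\cdot l=\frac{k\cdot l'}{a},\qquad \kappa\cdot l'=\frac{k\cdot l}{a},
\qquad 2\kappa\cdot P=Q^2\Big(1+\frac1x-\frac1{x'}-a\Big).
\end{equation}
The term $B\kappa$ will turn out to dominate. The sum over lepton helicities
gives $L^{\mu\nu}=4(l^\mu l'^\nu+l'^\mu l^\nu-g^{\mu\nu}l\cdot l')$, and hence
$L^{\mu\nu}\gamma_\mu\slashed k\gamma_\nu
=8[(k\cdot l')\slashed l+(k\cdot l)\slashed l']$. With
$\slashed\kappa\slashed l\slashed\kappa=2(\kappa\cdot l)\slashed\kappa$ and
(\ref{kappa}), this term yields
\begin{equation}\label{new}
\sum\chi_1\bar\chi_1=\frac{16B^2}{a}
\left[(k\cdot l)^2+(k\cdot l')^2\right]\slashed\kappa .
\end{equation}

The standard formula corresponds to the pole term $V_1=q'F(Q')/Q'^2$ alone,
together with the Weizs\"acker-Williams replacement
$L^{\mu\nu}\to-2Q^2g^{\mu\nu}(1+\bar y^2)/y^2$. This gives
\begin{equation}\label{old}
\sum\chi_1\bar\chi_1=\frac{4F(Q')^2}{a}\,\frac{1+\bar y^2}{y^2}\,
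\slashed\kappa ,
\end{equation}
and $\kappa\cdot P$ in (\ref{kappa}) is the bracket in the flux $\Phi$.

The same matrix $\slashed\kappa$ appears in (\ref{new}) and (\ref{old}). The
whole instanton subprocess therefore cancels in the ratio, for every
configuration of momenta and colors in the band. The ratio is the weight $K$
of (\ref{main}).

For an explicit form, write $k=z_+(q+xp)+z_-xp+k_T$ and
$yl=q+xp+\bar y\,xp+yl_T$, with $y^2l_T^2=\bar yQ^2$. Then
\[
2k\cdot l=\frac{Q^2}{y}\left(\bar yz_++z_--2\sqrt{\bar yz_+z_-}\cos\phi\right),
\]
and $2k\cdot l'$ follows by $z_+\leftrightarrow z_-$. With $S=(1-a^m)/(1-a)$,
\begin{align}\label{K}
K=S^2\Big[&(1-a)^2+(2+4\epsilon)z_+z_-+2\epsilon z_+z_-\cos2\phi\nonumber\\
&-2\sqrt{2\epsilon(1+\epsilon)z_+z_-}\,(z_++z_-)\cos\phi\Big].
\end{align}

Two comparisons with earlier work can be made. The $\phi$-independent part of
(\ref{K}) has the form $\sigma_T+\epsilon\sigma_L$, with
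\[
\frac{\sigma_L}{2\sigma_T-\sigma_L}=\frac{2z_+z_-}{(1-a)^2}.
\]
At $x'=1$ this agrees with the terms proportional to $F(Q')^2$ in the
one-flavor result, Eqs.~(60) and (61) of \cite{mrs}. If instead the pole term
alone is contracted with $p^\mu p^\nu$, the ratio becomes
$2atz_+(1/x'-1)/(1+1/x-1/x'-a)$. This is the longitudinal flux used for
multi-gluon states in Eq.~(22) of \cite{su}. The enhancement near $a=1$ is
thus absent from that flux as well.

\section{Non-planar graphs}

Two contributions have been set aside: the second term of (\ref{split}), and
the five terms of (\ref{amp}) in which the photon couples to a band fermion.
The latter need care, since $F(Q_i)$ is exponentially larger than $F(Q)$
when $Q_i<Q$.

Fix $l,l',p,k$, and let $\|\cdot\|^2$ denote a squared amplitude summed over
colors and helicities and integrated over the full band phase space. The
kinematic variables range over a compact subset of $0<x<x'<1$, $0<y<1$,
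$0<a\le1$. The positive constants $c,C$ depend on this set but not on $n$.
Energies are measured in units of $Q$.

\subsection*{Spin structure of the band}

Single out any band fermion, called 2, and put $P'=P-k_2$, $M^2=P'^2$.
Integrating $|{\cal M}|^2$ over the other four fermions and the $n$ gluons
leaves a Hermitian form in the spinors of 1, 2 and the incoming gluon. This
form is Lorentz covariant and homogeneous in $P'$. In the rest frame of $P'$
it equals $M^{4n+8}G_n$, with a constant matrix $G_n$.

To determine $G_n$ at large $n$, integrate the form over $P'$ with weight
$e^{-P'_0}$. The phase space then factorizes. The color sum leaves a Haar
integral over the relative orientation, which enters through the $2\times2$
matrix $u=U'^\dagger U$ of norm at most 1. Each integrated fermion gives
${\rm tr}\,u$ or its conjugate. Writing $u=u_0+{\bf u}\cdot\boldsymbol\sigma$,
a gluon of direction ${\bf n}$ gives
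$(u_0+{\bf u\cdot n})(u_0-{\bf u\cdot n})^*$, whose angular average is
\[
X(u)=|u_0|^2-\tfrac13|{\bf u}|^2 .
\]
One has $-1/3\le X\le1$, with $X=1$ only if $u$ is a phase times the unit
matrix. The factor $X^n$ concentrates the integral at these points. There the
phases of the three quarks and three antiquarks cancel, and the open spinor
indices carry the unit matrix.

The same integral is also the average of the boosted $G_n$ over boosts of
rapidity $\eta$, with weight $(\cosh\eta)^{-4n-12}$. This weight concentrates
at $\eta=0$, so the average is $G_n+o(\|G_n\|)$. Comparing the two
expressions,
\begin{equation}\label{G}
G_n=\gamma_n\,[\,1+o(1)\,],\qquad\gamma_n>0 .
\end{equation}

Let $E$ be the energy of fermion 2 in the rest frame of $P$, so that
$M^2=W^2(1-2E/W)$. Spinor norms are taken in this frame. Keeping only $E<W/n$,
one obtains from (\ref{G}), for large $n$ and any spinor $\chi$,
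\begin{equation}\label{lower}
\|{\cal M}(\chi,\lambda_2,\dots)\|^2\ge c\,\Gamma_n|\chi|^2,\qquad
\Gamma_n=\gamma_nW^{4n+8}/n^3 .
\end{equation}
A squared spinor norm in the frame of $P'$ is at most $W/M$ times that in the
frame of $P$, because $P-P'$ lies on the forward light cone. Hence also
\begin{equation}\label{upper}
\|{\cal M}(\chi,\psi,\dots)\|^2\le C\,n^3\Gamma_n|\chi|^2
\int\frac{d^3k_2}{E}\left(\frac{M^2}{W^2}\right)^{2n}|\psi|^2 .
\end{equation}

\subsection*{Bound on the remainder}

Since $k_2\cdot p\le P\cdot p=at\,q\cdot p$, one has $Q_2^2\ge z_+Q^2$. The
mean value theorem applied to (\ref{vertex}) then gives
\begin{equation}\label{chi2}
|\chi_2|^2\le C\,F(Q)^2\,E\,(1+nE)^2\,\max(1,Q^2/Q_2^2)^{2n}.
\end{equation}
The last factor is always outweighed by the loss of phase space. To see this,
define $N=P/W^2+q/Q^2$. By (\ref{kin}),
\[
N^2=\frac{z_+}{xW^2}>0,\qquad N\cdot p>0,\qquad
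\frac{M^2}{W^2}=\frac{Q_2^2}{Q^2}-2N\cdot k_2 .
\]
Thus $N$ lies inside the forward light cone and $N\cdot k_2\ge cE$. For
$Q_2\le Q$ it follows that $M^2Q^2/(W^2Q_2^2)\le1-2N\cdot k_2$. For $Q_2\ge Q$
one uses $M^2/W^2=1-2E/W$. In both cases
\[
\frac{M^2}{W^2}\,\max(1,Q^2/Q_2^2)\le e^{-cE}.
\]
Inserting this and (\ref{chi2}) into (\ref{upper}),
\[
\|{\cal M}(\lambda_1,\chi_2,\dots)\|^2
\le C\,n^3\Gamma_nF(Q)^2\!\int_0^\infty\! dE\,E^2(1+nE)^2e^{-2cnE}
\le C\,\Gamma_nF(Q)^2 .
\]
The second term of (\ref{split}) obeys the same bound, by (\ref{upper}) with
$\psi=\lambda_2$. The term $B\kappa$ has squared norm at least
$c\,\Gamma_nB^2$, by (\ref{new}) and (\ref{lower}), since $k\cdot l'$ and
$\kappa\cdot P$ are bounded away from zero. The triangle inequality, which
covers all interference terms, now gives
\begin{equation}\label{error}
\left|\frac{d\sigma}{K\,d\sigma_0}-1\right|\le C\,\frac{F(Q)}{|B|}
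=C\,\frac{a^m(1-a)}{1-a^m}\le\frac Cm .
\end{equation}
The last step uses $1-a^m\ge ma^{m}(1-a)$. This establishes (\ref{main}).

\subsection*{The first correction}

The bound (\ref{error}) is weakest at $a=1$, where the $1/m$ term can be
calculated. Here $\kappa=k$, and the leading term multiplies $\lambda_1$ by
$-2mF(Q)\,k\cdot j/Q^2$. Because of (\ref{G}), a remainder spinor $\chi$
interferes with it only through its component
$\bar\lambda\slashed P\chi/\bar\lambda\slashed P\lambda$ along the
corresponding $\lambda$. Parity-odd terms cancel in the sum over lepton
helicities. The second term of (\ref{split}) thus contributes
$(q\cdot P/k\cdot P-2)F(Q)\,k\cdot j/Q^2$.

A band fermion has $E=O(1/n)$ and the limiting distribution
$(d^3k_2/E)\,(T\cdot k_2)\,e^{-T\cdot k_2}$, where $T=4mP/W^2$. Moreover
$F(Q_2)/F(Q)\to e^{-2mq\cdot k_2/Q^2}$; the estimates above justify taking
these limits under the integral. Write the divided difference in
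(\ref{vertex}) as an integral over $0\le\tau\le1$ and put
$T_\tau=T+2m\tau q/Q^2$. Differentiation of
$\int(d^3k/E)e^{-T\cdot k}\propto1/T^2$ gives the mean component
\[
\frac{mF(Q)}{Q^2}\,T^2\,T\cdot j\left\{\frac{2}{T_1^4}
-\int_0^1d\tau\left[\frac{8T\cdot T_\tau}{T_\tau^6}-\frac{2}{T_\tau^4}\right]
\right\}=-\omega\,\frac{F(Q)}{Q^2}\,P\cdot j ,
\]
\[
\omega=\int_0^1d\tau\left[\frac{2+\nu\tau}{h^3}-\frac1{2h^2}\right]
-\frac{1}{2h(1)^2},\quad h=1+\nu\tau-\frac{W^2\tau^2}{4Q^2},\quad
\nu=\frac{1}{2x}-1 .
\]
The band charges add up to $-e_1$, and $P\cdot j=(p-k)\cdot j$. After
averaging over $\phi$, the ratio of $L^{\mu\nu}p_\mu k_\nu$ to
$L^{\mu\nu}k_\mu k_\nu$ is $\epsilon/[(1+2\epsilon)x(1-t)]$. The averaged
weight at $a=1$ is therefore multiplied by $1+\delta/m+o(1/m)$, where
\begin{equation}\label{delta}
\delta=2+\omega-\frac{1-2x}{1-t}
-\frac{\omega\,\epsilon}{(1+2\epsilon)\,x\,(1-t)} .
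\end{equation}
For $t\to0$ one has $\omega\simeq2x$ and $\delta\to1/(1+2\epsilon)$. At
$x'=0.35$ and $\epsilon=0.83$, the values are $\delta\simeq0.4$, $0.1$ and
$-0.7$ for $t=0$, $1/3$ and $0.6$. This range contains most of the rate, so
the correction is small already for moderate $m$.

\section{Monte Carlo weights and rates}

The valley resummation is included as in \cite{rs}, by assuming that final
state interactions leave the photon vertex unchanged. This assumption is
common to the old and the new prediction and is not proved here.
Eqs.~(\ref{split})--(\ref{old}) hold at fixed $\rho$ with $a^m$ replaced by
$r=f(\rho Q)/f(\rho Q')$. The factor $1-r$ varies slowly with $\rho$ and is
evaluated at the saddle point $\rho^*$. Near $a=1$ one again has
$r\simeq a^m$, now with
\[
m=\frac{vK_0(v)}{2K_1(v)}\simeq\frac v2,\qquad v=\rho^*Q' .
\]
Since $zK_0(z)/K_1(z)$ increases with $z$, $r\le a^m$ for all $a\le1$. Using
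$a^m$ can therefore only underestimate the weight.

The saddle point condition, Eq.~(19) of \cite{rs}, is
\[
v\left(1-\frac{R}{2\rho}\sqrt{\frac{1-x'}{x'}}\right)=\tilde S,\qquad
\tilde S=\Big(9+\frac{16\alpha_s}{\pi}\Big)S^{I\bar I}-\frac{27\alpha_s}{\pi}.
\]
The rate is concentrated at the corner of the fiducial region. There
$x'=0.35$, $R/\rho=1.05$, the valley action is $S^{I\bar I}=0.54$, and
$\alpha_s(0.15\,Q')\simeq0.34$. This gives $\tilde S\simeq2.9$ and
$v\simeq10$, so $m=5$ is used below. The value $m=n+8$ without resummation
would give a larger effect.

Eq.~(\ref{K}) can be applied as a weight to existing QCDINS events with
$Q'\le Q$. The weighted events have the following new features:
\begin{itemize}
\item They accumulate at $Q\simeq Q'$. The $\phi$-averaged weight reaches
$(2+4\epsilon)m^2(1-t)^2$ over a range $1-a\sim1/m$. Since
$\int_0^1S^2da\simeq2m\ln2$ at large $m$, the integrated rate exceeds
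(\ref{std}) by a factor of order $1/\alpha_s$.
\item Longitudinal photons dominate there:
$\sigma_L/\sigma_T=4z_+z_-/(z_+^2+z_-^2)$, which equals 2 at $Q=Q'$.
\item The current jet points away from the lepton. At $Q=Q'$ one has
$\langle\cos\phi\rangle=-\sqrt{2\epsilon(1+\epsilon)}/(1+2\epsilon)
\simeq-0.65$ for $0.2<y<0.7$, and about 90\% of the current quarks have
$\cos\phi<0$.
\end{itemize}

The integrated effect can be estimated with power laws. Take $x'=0.35$ and
$f_g(\xi)\propto\xi^{-1-\Lambda_g}$, with slope $\Lambda_g=0$, 1 or 2. The
saddle point exponent gives $Q'^2\sigma^I_{q'g}\propto Q'^{-2\tilde S}$, which
is approximated by $\sigma^I_{q'g}\propto Q'^{-8}$. With
$a_0=Q'^2_{min}/Q^2_{min}$, integration of (\ref{std}) over $Q'$ leaves
\[
d\sigma_0\propto\mu(a)\,da\;t^{\Lambda_g}[1-t+x't(1-a)]\,dt\;
y^{\Lambda_g-1}(1+\bar y^2)\,dy ,
\]
where $\mu(a)=a^{\Lambda_g}\min[1,(a_0/a)^{4+\Lambda_g}]$. For $a\le1$ the
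$t$-integrals without and with the factor $(1-t)(1-at)$ are, in a common
normalization,
\begin{align*}
w_0&=1+x'(\Lambda_g+1)(1-a),\\
w_1&=\frac{2}{\Lambda_g+3}\Big(1-a\frac{\Lambda_g+1}{\Lambda_g+4}\Big)
+x'(1-a)\frac{\Lambda_g+1}{\Lambda_g+3}
\Big(1-a\frac{\Lambda_g+2}{\Lambda_g+4}\Big).
\end{align*}
For $a>1$ the first integral is at most 1. This region is kept in $\sigma_0$
but dropped from the new cross section, to which it would add a positive
amount. Within these approximations $\sigma/\sigma_0\ge I_1/I_0$, where
\begin{align*}
I_1&=\int_0^1da\,\mu\left[(1-a^5)^2w_0
+(2+4\langle\epsilon\rangle)\,aS^2w_1\right],\\
I_0&=\int_0^1da\,\mu\,w_0+\tfrac13a_0^{4+\Lambda_g}.
\end{align*}
Since $S=1+a+a^2+a^3+a^4$, the integrals are elementary. They are listed in
Table~\ref{tab}.

\begin{table}[h]
\begin{center}
\begin{tabular}{lccccc}
\hline
cuts & $\Lambda_g$ & $\langle\epsilon\rangle$ & $I_1$ & $I_0$ & $I_1/I_0$\\
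\hline
standard\cite{busch}  & 0 & 0.87 & 15.4 & 1.508 & 10.2\\
$a_0=1$               & 1 & 0.77 & 7.27 & 0.950 & 7.6\\
$0.1<y<0.9$           & 2 & 0.66 & 3.92 & 0.754 & 5.2\\
\hline
H1, $Q^2>150$ GeV$^2$ \cite{h1} & 0 & 0.87 & 10.4 & 1.172 & 8.9\\
$a_0=3/4$             & 1 & 0.83 & 4.47 & 0.578 & 7.7\\
$0.2<y<0.7$           & 2 & 0.79 & 2.20 & 0.359 & 6.1\\
\hline
\end{tabular}
\end{center}
\caption{\small Estimated enhancement of the instanton induced cross section
for three slopes of the gluon density. Only $Q'\le Q$ is counted in the new
cross section.\label{tab}}
\end{table}

For the standard cuts, the prediction rises from 30 pb to about 230 pb, or
160--310 pb over the range of slopes. In the high $Q^2$ region of H1 it rises
from 10 pb to about 77 pb, or 60--90 pb. The uncertainties of
$\sigma^I_{q'g}$ itself, from the QCD scale and the fiducial cuts, apply in
addition.

\section{Comparison with experimental results}

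The 549 events of \cite{busch} were taken at low $Q^2$, where $Q<Q'$. The
instanton size is then set by $Q$ and lies outside the fiducial region, as
noted in \cite{zoom}. Eq.~(\ref{main}) makes no statement about them.

The high $Q^2$ search\cite{h1} lies mainly in the region covered here. Its
signal region contains 2430 events. The two DIS models predict
$2483^{+77}_{-90}$ and $2966^{+90}_{-103}$ events, and QCDINS predicts a
signal of $473^{+152}_{-124}$, where the error reflects the QCD scale. As in
the first search, the DIS models differ by as much as the expected signal.

Suppose that the weight $K$ leaves the mean selection efficiency unchanged.
Two consequences then follow from Table~\ref{tab}.

First, the limit of 2 pb has so far restricted the normalization of
$\sigma^I_{q'g}$ to less than 0.2 times the valley prediction. The same data
now restrict it to less than 0.02--0.03 times that prediction.

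Second, the expected signal becomes 2900--4200 events, more than the total
number observed. The central prediction is then excluded even if the DIS
background is set to zero, so that the exclusion no longer depends on a DIS
model. Counting statistics allow at most about 2510 events at 95\% confidence,
so any enhancement of the yield above 5.3 suffices. At the lower end of the
range of the QCD scale, an enhancement of 7.2 is needed.

Both statements are conditional on the efficiency. The weight leaves the band
unchanged at fixed $Q'$ and $x'$, but it changes the spectra of $Q$, $Q'$ and
the current jet. A final limit requires reweighting the H1 signal sample with
(\ref{K}), which has not been done here.

\section{Summary}

The instanton induced DIS cross section with three flavors and many gluons has
been derived from the gauge invariant photon vertex for all $Q'\le Q$. It
differs from the formula used in the HERA searches by the weight (\ref{main}).
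At leading semiclassical order the remaining non-planar graphs give a relative
correction $O(1/m)$, which has been calculated at $Q=Q'$ and is small.

With the usual valley resummation, the estimated rate is 5 to 10 times the
previous prediction. The events accumulate at $Q\simeq Q'$, with a current jet
opposite in azimuth to the scattered lepton. If the selection efficiency is
unchanged, the existing H1 data limit the instanton subprocess to a few
percent of its predicted size.

\end{document}
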